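\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ul}{\underline}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Zh}{\ul Z_h}
\newcommand{\Ih}{\ul I_h}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}

\title{Reynolds-semi-robust methods for the incompressible Navier--Stokes equations can converge to the wrong inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error of a Reynolds-semi-robust method is bounded independently of the viscosity as long as the flow is smooth. We show that, for rough data, such a method can converge to a solution that viscosity does not select. We consider a method with hybrid velocity and pressure and the upwind $H(\dv)$-conforming method on the two-dimensional torus. For every polynomial degree $k\ge2$ and every quasi-uniform mesh sequence, we construct a force, H\"older continuous in space, such that the Navier--Stokes solutions converge strongly as the viscosity vanishes, while a subsequence of inviscid discrete solutions converges strongly to a different solution of the Euler equations. Neither limit has anomalous dissipation. For $k\ge4$, any H\"older exponent below one is allowed, and this threshold is sharp.
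\end{abstract}

\section{Introduction}

Much recent work on Finite Element methods for incompressible flows aims at error bounds that survive the limit of vanishing viscosity; see the surveys \cite{SLLL,GJN}. Divergence-free methods with upwind-like stabilization are among the most successful in this respect. With polynomials of degree $k$, their velocity error is of order $h^{k+1/2}$, with a constant that involves neither the pressure nor the inverse of the viscosity. Estimates of this type are available for $H(\dv)$-conforming Discontinuous Galerkin (DG) methods \cite{BBG,HH,LS}, for the method with hybrid velocity and pressure of Beir\~ao da Veiga, Di Pietro, Droniou, Haile, and Radley \cite{source}, and for its extension to magnetohydrodynamics \cite{DDP}.

These methods are called Reynolds-\emph{semi}-robust because the constant contains Sobolev norms of the exact velocity and the exponential of its Lipschitz norm. In the flows they are designed for, these quantities are not bounded as the viscosity vanishes. The underlying question is therefore whether the methods are \emph{robust}, that is, whether they converge uniformly in the viscosity for fixed data. Implicit Large Eddy Simulation rests on a positive answer: numerical dissipation is expected to select the same inviscid flow as physical viscosity \cite{GMR,FKMW}. This expectation has been disputed on physical grounds \cite{GCSK}.

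The closest rigorous result for such schemes is due to Luk\'a\v cov\'a-Medvi\v dov\'a and She \cite{LS}. They prove that strong limits of the upwind DG method are weak solutions of the Euler equations, and that the method converges to the strong solution when there is one. For rough data, however, the two-dimensional Euler equations have several solutions, both with a force \cite{Vishik} and without \cite{Choi,Coi,HQSZ}; see \cite{BS,TS} for computations. Vanishing viscosity singles out one solution in some cases \cite{BTW,ACM}, and fails to do so in others \cite{CCS}. In particular, Albritton, Colombo, and Mescolini \cite{ACM} determine how large a perturbation of the data must be to change the selection in Vishik's example. We know of no result that decides whether a numerical method finds the vanishing viscosity solution when the latter exists and the Euler solution is not unique.

We prove here that it need not, for the method of \cite{source} and for the upwind DG method, on any given quasi-uniform mesh sequence and for all $k\ge2$ (Theorem~\ref{thm:main}). The fluid starts from rest and is stirred until time $1/2$. In the limit of vanishing viscosity, it is then at rest again. Along a subsequence of meshes, the computed flow instead converges to an Euler flow that keeps moving with constant energy. There are no walls, the convergence is strong, the limit satisfies the energy balance, and the numerical dissipation tends to zero. Thus neither a refinement study on these meshes nor the energy budget reveals the error.

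The force has two components. The first is a succession of shear flows. It amplifies infinitesimal perturbations to a finite size, but viscosity alone does not trigger it. The second consists of short pulses that oscillate below the mesh scale. We construct them so that the Navier--Stokes flow forgets them, to any algebraic order and for all viscosities at once, while the scheme receives a prescribed impulse. These impulses are large enough to cancel any discretization error of order greater than two, so they can hold the discrete solution on an unstable trajectory.

Several ideas come from elsewhere. Passing an instability from small to large scales is the mechanism of \cite{Vishik,Choi,HQSZ}. Isolating one Fourier coefficient by averaging over translations is taken from Rowan \cite{Rowan}, and our norms $[\cdot]_j$ are a variant of the extremal norms of \cite{RS,Bar}. Producing a stress by fast oscillations is standard in convex integration \cite{DLS} and in control theory \cite{AS}. Combining vanishing moments with a waiting time is inspired by \cite{CMS}.

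Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:schemes} recalls the two schemes. In Section~\ref{sec:analysis} we state and prove the main theorem, relying on two lemmas whose proofs occupy Section~\ref{sec:blocks}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Continuous problem}

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. Let $H$ be the space of divergence-free $L^2$ fields with zero mean, $\PP$ the orthogonal projector on $H$, and $B(v,w)=\PP(v\cdot\nabla)w$. Given $f\in L^1(0,1;L^2(\Omega)^2)$ with zero mean, we consider
\begin{equation}\label{eq:NS}
\partial_tu-\nu\Delta u+B(u,u)=\PP f\quad\text{in }(0,1],\qquad u(0)=0.
\end{equation}
For $0<\nu\le1$, this problem has a unique Leray solution $u_\nu$. The case $\nu=0$ is the Euler problem. A solution of the latter satisfies the \emph{energy balance} if $\frac12\|u(t)\|^2=\int_0^t(f,u)$ for all $t$.

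The fields $\phi_\xi=\frac{i\xi^\perp}{2\pi|\xi|}e^{i\xi\cdot x}$, $\xi\in\mathbb Z^2\setminus\{0\}$, form an orthonormal basis of the complexification of $H$. We set $\hat e(\xi)=(e,\phi_\xi)$ and $\|e\|_{H^s}^2=\sum|\xi|^{2s}|\hat e(\xi)|^2$, and denote by $S_R$ the projector on the modes $|\xi|\le R$. For smooth $e\in H$ with vorticity $\omega=\curl e$ and any $L\ge1$, we have the classical bounds
\begin{equation}\label{eq:classical}
\|B(e,e)\|\le\|\omega\|_\infty\|e\|,\qquad
\|e\|_\infty\le C\big(L\|e\|+L^{-1}\|\omega\|_\infty\big).
\end{equation}
Moreover, $\|\nabla e\|_\infty\le C\log(2+\|e\|_{H^3})$ if $\|\omega\|_\infty\le1$. We refer to \cite{MB} for this estimate, for the global existence of smooth Euler flows, and for the usual $H^s$ energy estimates.

\subsection{Mesh}

Let $(\Th)$ be a regular and quasi-uniform sequence of matching triangulations of $\Omega$ with meshsize $h\to0$. The edges of $T\in\Th$ form the set $\mathcal F_T$, with outward normals $n_{TF}$. We fix an integer $k\ge2$ and set $r=k+2$.

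The letter $C$ denotes constants that depend only on $k$, the mesh constants, the bounds on the stabilization parameters, and the exponents $\alpha,p$ of Theorem~\ref{thm:main}. Three large integers $A,b,m$ will be chosen later. The constant hidden in $\lesssim$ may also depend on them, whereas $C$ never does.

\subsection{Polynomial moments}

For a continuous function $\psi$, let $\mathcal D\psi$ be the vector of the averages of $\psi\varphi$ on all triangles and edges, where $\varphi$ runs over a basis of the polynomials of degree $\le k$ mapped from the reference simplex. We use the maximum norm on such vectors, so that $|\mathcal D\psi|\le C\|\psi\|_\infty$.

The map $\mathcal D$ has a linear right inverse $\mathcal E$, with smooth values, such that $\|\nabla^l\mathcal Ed\|_\infty\le C_lh^{-l}|d|$. Indeed, the moments on an edge can be matched by a polynomial times a bump supported in a disc of radius comparable to $h$ that meets no other edge. The moments on the triangles are then corrected by interior bumps. Both maps act componentwise on matrix fields, and $\dev$ denotes the trace-free part.

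\begin{lemma}[Stresses produced by subgrid fields]\label{lem:stress}
There are a compact set $\mathcal P_h$ and smooth fields $Y_1,\dots,Y_8\in H$, depending continuously in $C^\infty$ on $d\in\mathcal P_h$, with the following properties. Each $Y_i$ is orthogonal to all piecewise polynomial fields of degree $\le k$, and $\|\nabla^lY_i\|_\infty\le C_lh^{-l}$. For every continuous, symmetric, trace-free $\Sigma\in H^1(\Omega)^{2\times2}$ with $\|\Sigma\|_\infty\le1$, there is $d\in\mathcal P_h$ such that
\begin{equation}\label{eq:stress}
\Big(\dv\sum_iY_i\otimes Y_i,\,y\Big)=(\dv\Sigma,y)
\end{equation}
for all divergence-free $y\in H(\dv;\Omega)$ that are piecewise polynomial of degree $\le k$.
\end{lemma}

\begin{proof}
Let $\rho$ be a bound for $|\mathcal D\Sigma|$, and let $\mathcal P_h$ be the ball of radius $\rho+1$ among the moment vectors with symmetric trace-free entries. Let $\kappa_1,\dots,\kappa_4$ be $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$. The matrices $\dev(\kappa_i^\perp\otimes\kappa_i^\perp)$ are two opposite pairs spanning the symmetric trace-free matrices. Hence, for $d\in\mathcal P_h$,
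\[
\mathcal Ed=\sum_{i=1}^4a_i^2\dev(\kappa_i^\perp\otimes\kappa_i^\perp),
\]
where $a_i^2\ge1$ is a fixed affine function of $\mathcal Ed$. For an integer $L\ge1/h$, let $\psi$ run over the eight functions $L^{-1}a_i\cos(L\kappa_i\cdot x)$ and $L^{-1}a_i\sin(L\kappa_i\cdot x)$, and set $Y=\nabla^\perp(\psi-\mathcal E\mathcal D\psi)$. The moments of $\psi-\mathcal E\mathcal D\psi$ vanish, so elementwise integration by parts gives the orthogonality. Since $\cos^2+\sin^2=1$,
\[
\Big\|\dev\sum_iY_i\otimes Y_i-\mathcal Ed\Big\|_\infty\le C(Lh)^{-1}.
\]
Take $Lh$ comparable to a large constant. The derivative bounds then hold, and
\[
d\mapsto\mathcal D\Sigma+d-\mathcal D\dev\sum_iY_i\otimes Y_i
\]
maps $\mathcal P_h$ into itself. At a Brouwer fixed point, $\Sigma$ and $\dev\sum_iY_i\otimes Y_i$ have the same moments. Elementwise integration by parts yields \eqref{eq:stress}, because the trace part contributes a gradient.
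\end{proof}

\section{Two divergence-free schemes}\label{sec:schemes}

\subsection{Discrete spaces and forms}

We write both methods on the divergence-free subspace, where the pressure drops out.

\paragraph{The hybrid method \cite{source}.}
The space $\Zh$ consists of the vectors $\ul v=((v_T)_T,(v_F)_F)$ of polynomial fields of degree $\le k$ on triangles and edges such that the function $v_h$ equal to $v_T$ on each $T$ is divergence-free in $H(\dv;\Omega)$. The interpolator $\Ih$ is the Raviart--Thomas--N\'ed\'elec interpolator on triangles and the $L^2$-projector on edges. With sums over $T\in\Th$ and $F\in\mathcal F_T$,
\begin{align*}
(\ul v,\ul y)_{0,h}&=(v_h,y_h)+\sum_{T,F}h_T\int_F(v_F-v_T)\cdot(y_F-y_T),\\
c_h(\ul w,\ul v,\ul y)&=\sum_T\int_T(w_T\cdot\nabla)v_T\cdot y_T
+\frac12\sum_{T,F}\int_F(w_T\cdot n_{TF})(v_F-v_T)\cdot(y_F+y_T)\\
&\quad+\sum_{T,F}\beta_T\int_F(v_F-v_T)\cdot(y_F-y_T).
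\end{align*}
The parameters $\beta_T$ are given continuous functions of time with values in a fixed compact subset of $(0,\infty)$. The \emph{jumps} of $\ul v$ are the functions $v_F-v_T$.

\paragraph{The upwind DG method \cite{GSS}.}
Here there are no edge unknowns: $\ul v=v_h$, and $(\cdot,\cdot)_{0,h}$ is the $L^2$-product. With the usual jumps $[\cdot]$ and averages $\{\cdot\}$,
\[
c_h(w,v,y)=\sum_T\int_T(w\cdot\nabla)v\cdot y-\sum_F\int_F(w\cdot n_F)[v]\cdot\{y\}+\frac12\sum_F\int_F|w\cdot n_F|\,[v]\cdot[y].
\]

In both cases we set $|\ul v|_*^2=\|\ul v\|_{0,h}^2-\|v_h\|^2$ and
\[
\|\ul v\|_{1,h}^2=\|\nabla_hv_h\|^2+h^{-1}\sum\|\text{jumps}\|_{L^2(F)}^2,\qquad
\|\ul v\|_{1,\infty,h}=\|\nabla_hv_h\|_\infty+h^{-1}\max\|\text{jumps}\|_{L^\infty(F)}.
\]
The inverse inequalities read
\begin{equation}\label{eq:inverse}
\|v_h\|_\infty+\|\ul v\|_{1,h}\le Ch^{-1}\|\ul v\|_{0,h},\qquad\|\ul v\|_{1,\infty,h}\le Ch^{-1}\|\ul v\|_{1,h}.
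\end{equation}
Of the symmetric viscous form $a_h$, we only use that $0\le a_h(\ul v,\ul v)\le Ch^{-2}\|\ul v\|_{0,h}^2$.

Define $\Pi g\in\Zh$ by $(\Pi g,\ul y)_{0,h}=(g,y_h)$ for all $\ul y\in\Zh$, so that $\|\Pi g\|_{0,h}\le\|g\|$. For $v\in H\cap H^1$, the approximation properties of $\Ih$ give $\|\Pi v-\Ih v\|_{0,h}\le Ch\|v\|_{H^1}$. We thus have
\begin{equation}\label{eq:Pi}
\|\Pi v\|_{1,h}\le C\|v\|_{H^1},\qquad\|\Ih v\|_{1,\infty,h}\le C\|\nabla v\|_\infty,
\end{equation}
the second bound being proved in \cite[Section~4.1]{source}.

The form $c_h$ is linear in its last two arguments, and $c_h(\ul w,\ul v,\ul v)\ge0$; see \cite{source,GSS}. H\"older and discrete trace inequalities give
\begin{align}
|c_h(\ul w,\ul v,\ul y)-c_h(\ul w',\ul v,\ul y)|&\le C\|\ul w-\ul w'\|_{0,h}\|\ul v\|_{1,\infty,h}\|\ul y\|_{0,h},\label{eq:c1}\\
|c_h(\ul w,\ul v,\ul y)|&\le C(1+\|w_h\|_\infty)\|\ul v\|_{1,h}\|\ul y\|_{0,h}.\label{eq:c2}
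\end{align}

\subsection{Discrete problem}

For $\nu\ge0$, the discrete solution $\ul u=\ul u_{h,\nu}:[0,1]\to\Zh$ is defined by $\ul u(0)=0$ and
\begin{equation}\label{eq:scheme}
(\partial_t\ul u,\ul y)_{0,h}+\nu a_h(\ul u,\ul y)+c_h(\ul u,\ul u,\ul y)=(f,y_h)\qquad\forall\ul y\in\Zh.
\end{equation}
Its element part is denoted by $u_{h,\nu}$. Testing with $\ul u$ shows that this differential equation has a unique global solution, with
\begin{equation}\label{eq:apriori}
\|\ul u(t)\|_{0,h}\le\int_0^t\|f\|.
\end{equation}
Testing with constants shows that $u_{h,0}$ has zero mean.

\begin{lemma}[Semi-robust error estimate]\label{lem:error}
On an interval $[t',t'']\subset[0,1]$, let $v$ be a smooth $H$-valued Euler solution with force $g$, and let $\ul u$ solve the equation in \eqref{eq:scheme} with $\nu=0$ and force $g$. Set $\ul e=\ul u-\Ih v$ and $\Gamma=1+\sup_t(\|v\|_{H^r}+\|g\|_{H^r})$. Then
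\[
\sup_t\|\ul e\|_{0,h}^2+h^{-1}\int_{t'}^{t''}|\ul e|_*^2
\le C\exp\Big(C\int_{t'}^{t''}\|\nabla v\|_\infty\Big)\big(\|\ul e(t')\|_{0,h}^2+h^{2k+1}\Gamma^4\big).
\]
\end{lemma}

\begin{proof}
Set $D=c_h(\ul u,\ul e,\ul e)$, so that $|\ul e|_*^2\le ChD$. Note that $\|\partial_tv\|_{H^{k+1}}\le C\Gamma^2$. By Gronwall's lemma, it suffices to prove
\begin{equation}\label{eq:errineq}
\frac{d}{dt}\|\ul e\|_{0,h}^2+D\le C(1+\|\nabla v\|_\infty)\|\ul e\|_{0,h}^2+Ch^{2k+1}\Gamma^4.
\end{equation}

For the hybrid method, the error equation of \cite[Section~4.2]{source} gives
\[
\frac12\frac d{dt}\|\ul e\|_{0,h}^2+D\le C\|\nabla v\|_\infty\|\ul e\|_{0,h}^2+\mathcal E_{\rm time}(\ul e)+\mathcal E_{\rm conv}(\ul e).
\]
The estimates of \cite[Section~4.3]{source} in the convection-dominated regime bound the two consistency errors by
\[
Ch^{k+1}\big(\|\partial_tv\|_{H^{k+1}}+\|\nabla v\|_\infty\|v\|_{H^{k+1}}\big)\|\ul e\|_{0,h}+Ch^{k+1/2}(1+\|v\|_\infty)\|v\|_{H^{k+1}}D^{1/2}.
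\]
These estimates are proved element by element, so they hold on the torus. Young's inequality gives \eqref{eq:errineq}.

For the DG method we argue as in \cite{HH,LS}. With $\rho=v-\Ih v$,
\[
\frac12\frac d{dt}\|e\|^2+D=(\partial_t\rho,e)-\big(((e-\rho)\cdot\nabla)v,e\big)+c_h(u,\rho,e).
\]
After integration by parts, the last term is at most
\[
\big|(\rho,(u\cdot\nabla_h)e)\big|+CD^{1/2}\Big(\sum_T\int_{\partial T}|u|\,|\rho|^2\Big)^{1/2}.
\]
Since $\rho$ is orthogonal to polynomials of degree $k-1$, the elementwise average of $v$ can be subtracted from $u$ in the first contribution. Writing $u=\Ih v+e$, and using $\|\rho\|_\infty\le Ch\|\nabla v\|_\infty$ and inverse inequalities, we bound this contribution by $C\|\nabla v\|_\infty(\|\rho\|+\|e\|)\|e\|$. Likewise, the sum is at most $C\Gamma^3h^{2k+1}+C\Gamma^2h^{k+1}\|e\|$. This proves \eqref{eq:errineq}.
\end{proof}

\section{Convergence analysis}\label{sec:analysis}

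\subsection{Main result}

\begin{theorem}[Convergence to the wrong inviscid limit]\label{thm:main}
Consider either scheme, with $k\ge2$, on any regular and quasi-uniform mesh sequence. Let $0<\alpha<1$ and $1\le p\le\infty$ satisfy
\begin{equation}\label{eq:exponents}
\alpha+2\Big(1-\frac1p\Big)<\frac{2k-3}4.
\end{equation}
Then there exist a force $f\in L^p(0,1;C^\alpha(\Omega)^2)$, smooth for $t>0$ and vanishing for $t\ge\frac12$, a subsequence of meshes $(\mathcal T_{h_n})$, a number $M>0$, and two Euler solutions
\[
\bar u,\ \tilde u\in C([0,1];H)\cap L^\infty(0,1;C^\alpha(\Omega)^2)
\]
with force $f$ and zero initial value, both satisfying the energy balance, such that:
\begin{enumerate}
\item[(i)] $\|u_\nu-\bar u\|_{L^\infty(0,1;L^2)}\to0$ as $\nu\to0$;
\item[(ii)] $\sup_{0\le\nu\le h_n^M}\|u_{h_n,\nu}-\tilde u\|_{L^\infty(0,1;L^2)}\to0$ as $n\to\infty$;
\item[(iii)] on $[\frac12,1]$, $\bar u=0$ while $\|\tilde u\|$ is a positive constant;
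\item[(iv)] the total viscous dissipation in (i) and the total discrete dissipation in (ii) tend to zero.
\end{enumerate}
In particular, the scheme is not Reynolds-robust:
\[
\liminf_{n\to\infty}\ \sup_{0<\nu\le1}\|u_{h_n,\nu}(1)-u_\nu(1)\|>0.
\]
\end{theorem}

\begin{remark}[Regularity of the force]
For $p=1$, condition \eqref{eq:exponents} allows $\alpha<\frac14$ if $k=2$, $\alpha<\frac34$ if $k=3$, and all $\alpha<1$ if $k\ge4$. For $k\ge8$, it allows $p=\infty$ and all $\alpha<1$.

The exponent one cannot be exceeded. Suppose that $f\in L^1(0,1;C^{1,\theta})$ with $\theta>0$. Choose smooth forces $g$ that converge to $f$ in $L^1(0,1;L^2)$ and are bounded in $L^1(0,1;C^{1,\theta})$. The corresponding Euler flows $v$ are uniformly Lipschitz \cite{MB} and converge to the Euler flow driven by $f$, which is the limit of $u_\nu$. For fixed $g$, Lemma~\ref{lem:error} and \eqref{eq:inverse} show that the inviscid discrete solution converges to $v$, with $\|\cdot\|_{1,\infty,h}$ eventually bounded independently of $g$. By \eqref{eq:c1}, it then lies within $C_f\int_0^1\|f-g\|$ of $u_{h,0}$. Hence $u_{h,0}$ has the right limit.
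\end{remark}

\begin{remark}[Scope]
The force depends on the scheme and on the mesh sequence, and the theorem makes no claim about typical forces. We do not treat the degrees $k\le1$, unforced flows, or time discretization, and we identify the discrete limit only along a subsequence.
\end{remark}

\subsection{Cells and kicks}

Set $\gamma=(1-\alpha)/8$. For $0<\eps\le1/100$, define $q=k+\frac12-2\eps$ and, for each mesh,
\begin{equation}\label{eq:scales}
\mu=h^{2\eps},\qquad\Lambda=h^{-1-\eps},\qquad\tau=\mu\Lambda^{-2},\qquad\sigma=h^{q-\eps},\qquad a=(\sigma/\tau)^{1/2}.
\end{equation}
Then $q-2\eps>\frac94$ and $a=h^{(2k-3)/4-7\eps/2}\le h^{1/5}$. By \eqref{eq:exponents}, we can fix $\eps$ such that
\begin{equation}\label{eq:eps}
a\Lambda^\alpha\tau^{1/p-1}\le h^\eps.
\end{equation}

A \emph{cell} is a field $W(s,x)=\theta_1(s)Q_1(x)+\theta_2(s)Q_2(x)$, $0\le s\le1$. Here $Q_1,Q_2$ are real multiples of fields $\nabla^\perp\cos(\kappa\cdot(x-y))$ with parallel wave vectors $\kappa$. The profiles $\theta_i\in C_c^\infty(0,1)$ belong to a finite list depending only on $m$, and satisfy
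\begin{equation}\label{eq:profiles}
\int_0^1|\theta_i|\le C,\qquad\int_0^1s^l\theta_i(s)\,ds=0\quad\text{for }0\le l<m.
\end{equation}
A cell is a parallel flow, so $(W\cdot\nabla)W=0$. We denote by $M_W$ the propagator from $s=0$ to $s=1$ of the linearized equation $\partial_se+B(W,e)+B(e,W)=0$, and set $M_W(\xi',\xi)=(M_W\phi_\xi,\phi_{\xi'})$.

\begin{lemma}[Amplifying and transfer cells]\label{lem:cells}
There is an absolute constant $\lambda>1$ such that the following holds for every $m$.
\begin{enumerate}
\item[(i)] For each integer $N\ge1$ there is a cell $W^N$ with $\|\nabla^lQ_i\|_\infty\le C_lN^{l-1}$ and $|M_{W^N}(\xi,\xi)|\ge\lambda$ for $\xi=(N,N)$.
\item[(ii)] For each $R\ge C$ there is a finite set $\mathcal C_R$ of cells with $\|Q_i\|_{C^{r+3}}\le1/R$ and the following property. For all nonzero $\xi,\xi'$ of length $\le R$, there are $\xi''$ and $W,W'\in\mathcal C_R$ with $|M_{W'}(\xi',\xi'')M_W(\xi'',\xi)|\ge R^{-C}$.
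\end{enumerate}
\end{lemma}

\begin{lemma}[Kicks]\label{lem:kicks}
For small $h$ and each $d\in\mathcal P_h$ there is a smooth $H$-valued field $U(\nu,t)$, called a \emph{kick}. It is polynomial in $\nu$, vanishes for $|t|\ge4^m\mu$, has frequencies $\lesssim\Lambda$, and depends continuously in $C^\infty$ on $d$. The field $U_0=U(0,\cdot)$ is odd in $t$. With $F=\partial_tU_0+(U_0\cdot\nabla)U_0$, we have for $0\le\nu\le1$
\begin{gather}
\|U\|_\infty\lesssim a,\qquad\int\big(\|\nabla U\|_\infty+\|\nabla^2U\|_\infty\big)dt\lesssim\mu,\qquad
\|F(t)\|_\infty\lesssim\frac a\tau\min\Big\{1,\frac{\tau^2}{t^2}\Big\},\label{eq:kicksize}\\
\int\|\partial_tU-\nu\Delta U+B(U,U)-\PP F\|\,dt\lesssim\nu\mu^m.\label{eq:kickNS}
\end{gather}
Moreover, let $\ul e\in\Zh$ be such that $e_h$ has zero mean and $\|e_h\|\le h^{q-\eps/2}$. Then $d$ can be chosen such that
\begin{equation}\label{eq:kickdisc}
\int_{-\infty}^t\Pi(F-g')=\ul\eta(t)-\mathbf 1_{t>0}\,\Pi e_h,
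\end{equation}
where $\ul\eta$ and $g'$ are piecewise smooth in time, vanish for $|t|\ge4^m\mu$, and satisfy
\begin{equation}\label{eq:kickrem}
\|\ul\eta\|_{0,h}\lesssim\Lambda\sigma,\qquad\int\big(\|\ul\eta\|_{0,h}+\|\ul\eta\|_{1,h}+\|g'\|\big)dt\lesssim\mu\sigma|\log h|.
\end{equation}
\end{lemma}

By \eqref{eq:kickNS}, the force $F$ returns a fluid at rest to rest, up to a small error, whatever the viscosity. By \eqref{eq:kickdisc}, it acts on the scheme essentially as the impulse $-\Pi e_h$.

\subsection{Construction of the force}

We choose $A$, $b$, $m$ in this order, subject to
\begin{equation}\label{eq:order}
A\ge C_0,\qquad b\ge\max\{2k+2,\ C_0A/\eps\},\qquad\gamma(m-2)\ge C_0Ab^4,
\end{equation}
where $C_0$ is a large constant of the type $C$. We then take $N_1$ large and set $N_{n+1}=N_n^{b^4}$. A mesh is \emph{admissible at level $n$} if
\begin{equation}\label{eq:window}
N_n^{-b^3}\le h\le N_n^{-b}.
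\end{equation}
Take $N_1=2^{b^i}$. For $i\equiv0$ and $i\equiv2$ modulo $4$, the two families of intervals \eqref{eq:window} together cover all small $h$. Hence, for one of these residues, infinitely many levels have an admissible mesh. Let $\mathcal N$ be the set of such levels $n\ge2$, and choose one admissible meshsize $h_n$ for each $n\in\mathcal N$. Since $N_1$ is chosen last, hidden constants can be absorbed into any fixed positive power of $N_n$ or $h_n^{-1}$.

Let $J_n$ be the least integer with $\lambda^{J_n}\ge N_{n+1}^{A+1}$. Set $j_0=0$ and $j_n=J_1+\dots+J_n$, so that
\begin{equation}\label{eq:jn}
j_n\le CA\log N_{n+1}\le N_n^{\gamma/4}.
\end{equation}
The \emph{steps} $j_{n-1}<j\le j_n$ form level $n$. For these we set
\[
K_j=N_n,\qquad\ell_j=K_j^{-\gamma},\qquad t_j=\sum_{i>j}\ell_i,\qquad I_j=[t_j,t_{j-1}].
\]
Thus steps are numbered backwards in time and accumulate at $t=0$. By \eqref{eq:jn}, $t_0=\sum_{j\ge1}K_j^{-\gamma}\le\frac12$.

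Let $R_j=K_j^{C_1}$, with $C_1\ge5$ fixed in Lemma~\ref{lem:norms} below. Let $\mathcal A_j$ be the compact set of all spatial translates of the zero cell, of $W^{K_j}$, and of the cells in $\mathcal C_{R_j}\cup\mathcal C_{R_{j+1}}$. On $I_j$ we set
\begin{equation}\label{eq:ubar}
\bar u(t)=\ell_j^{-2}W_j\big((t-t_j)/\ell_j^2\big)+U_0(t-t_j^*),\qquad W_j\in\mathcal A_j,\quad t_j^*-t_j\in[\tfrac12\ell_j,\tfrac34\ell_j].
\end{equation}
The cell is extended by zero. The kick is present only if the level $n$ of $j$ belongs to $\mathcal N$, and it is then built on $\mathcal T_{h_n}$. In that case $\mu\le K_j^{-2}$, so the kick is supported within $\ell_j/8$ of $t_j^*$. Finally, we set $\bar u=0$ on $[t_0,1]$ and
\[
f=\partial_t\bar u+(\bar u\cdot\nabla)\bar u.
\]
The cells $W_j$ are chosen in Section~\ref{sec:second}. The times $t_j^*$ and the parameters $d$ of the kicks are chosen in Section~\ref{sec:discrete}. Until then, all bounds are uniform in these choices.

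A cell contributes $\lesssim K_j^{\alpha-1+4\gamma}=K_j^{-4\gamma}$ to $\|f(t)\|_{C^\alpha}$. By \eqref{eq:kicksize}, Bernstein's inequality, and \eqref{eq:eps}, a kick contributes $\lesssim h_n^\eps\le K_j^{-1}$ to the norm of $f$ in $L^p(I_j;C^\alpha)$. The same bounds hold for $\|\bar u(t)\|_{C^\alpha}$. Hence $f$ and $\bar u$ have the regularity stated in the theorem. The field $\bar u$ is a smooth Euler solution for $t>0$ and tends to zero as $t\to0$, so it satisfies the energy balance. Similarly, $\int_{I_j}\|f\|\lesssim K_j^{-3/4}$, and therefore
\begin{equation}\label{eq:basic}
\int_0^{t_{j_n}}\|f\|\le N_{n+1}^{-1/2},\qquad\int_{I_j}\|\nabla\bar u\|_\infty\le C,\qquad\int_{I_j}\|\nabla^2\bar u\|_\infty\le CK_j.
\end{equation}

\subsection{The vanishing viscosity limit}

\begin{proposition}[Limit of the viscous flows]\label{prop:visc}
For any choice of cells and kicks, $u_\nu\to\bar u$ in $L^\infty(0,1;L^2)$ as $\nu\to0$.
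\end{proposition}

\begin{proof}
We build an approximate solution $\bar u_\nu$. Fix a step $j$ and write $\ell=\ell_j$. Let $\theta(t)Q$ be one of the two terms of the rescaled cell, with wave vector $\kappa$, and set $\varpi=\nu|\kappa|^2$. On $[t_j,t_j+\ell/4]$ we replace $\theta$ by
\[
\theta_\nu(t)=\theta(t)-\int_{t_j}^t\varpi e^{-\varpi(t-s)}\theta(s)\,ds.
\]
The result is a parallel flow that solves the Navier--Stokes equations with force $f$, and $\int|\theta_\nu|\le2\int|\theta|$. The function $\theta$ is supported in an interval of length $\ell^2\le\ell/8$ and has $m$ vanishing moments. Taylor's formula therefore gives
\[
|\theta_\nu(t_j+\ell/4)|\le C\varpi^{m+1}\ell^{2m}e^{-\varpi\ell/8}\lesssim\ell^{m-1}.
\]
On the rest of $I_j$ we let $\bar u_\nu=U(\nu,t-t_j^*)$, or zero if there is no kick. On $[t_0,1]$ we let $\bar u_\nu=0$.

Let $\mathfrak r_j(\nu)$ be the sum of the $L^2$ norm of the jump of $\bar u_\nu$ at $t_j+\ell/4$ and of the $L^1(I_j;L^2)$ norm of its residual. By \eqref{eq:kickNS}, $\mathfrak r_j(\nu)\lesssim\ell_j^{m-1}$, and $\mathfrak r_j(\nu)\to0$ as $\nu\to0$. Moreover,
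\[
\int_{I_j}\|\nabla\bar u_\nu\|_\infty\le C,\qquad\|\bar u_\nu\|_\infty\lesssim K_j^{-3/4}\quad\text{on }I_j.
\]
By \eqref{eq:jn} and \eqref{eq:order}, $\sum_je^{Cj}\ell_j^{m-1}<\infty$ for the Gronwall constant $C$ used below.

The energy estimate for $u_\nu-\bar u_\nu$ holds with the growth rate $\|\nabla\bar u_\nu\|_\infty$, and also with the rate $\|\bar u_\nu\|_\infty^2/(4\nu)$. Using the latter on $(0,t_j]$ and the former on $[t_j,1]$, we obtain
\[
\sup_{[t_j,1]}\|u_\nu-\bar u_\nu\|\le C_\nu e^{Cj}\sum_{i>j}\mathfrak r_i(\nu)+\sum_{i\le j}e^{Ci}\mathfrak r_i(\nu).
\]
For fixed $\nu$, the first term vanishes as $j\to\infty$. Hence $\sup_{[0,1]}\|u_\nu-\bar u_\nu\|\le\sum_ie^{Ci}\mathfrak r_i(\nu)$, which tends to zero with $\nu$ by dominated convergence. Finally, $\bar u_\nu\to\bar u$ uniformly on each step, and both fields are uniformly small near $t=0$.
\end{proof}

\subsection{A second Euler solution}\label{sec:second}

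We study the equation
\begin{equation}\label{eq:pert}
\partial_te+B(\bar u,e)+B(e,\bar u)+\vartheta B(e,e)=0,\qquad\vartheta\in\{0,1\}.
\end{equation}
For $\vartheta=1$, it says that $\bar u+e$ is an Euler solution with force $f$. With $\omega=\curl e$ and $\zeta=\curl\bar u$, it reads
\[
\partial_t\omega+(\bar u+\vartheta e)\cdot\nabla\omega=-e\cdot\nabla\zeta.
\]
Since $U_0$ is odd in time, linear solutions are even about $t_j^*$ during a kick. The linear propagator across $I_j$ is therefore exactly $M_j:=M_{W_j}$.

\begin{lemma}[Estimates on one step]\label{lem:step}
Let $e$ be a smooth solution of \eqref{eq:pert} on $I_j$, and let $K=K_j$. Then $\sup_{I_j}\|e\|\le C\|e(t_j)\|$, and
\begin{align}
\sup_{I_j}\|\omega\|_\infty&\le(1+K^{-1})\|\omega(t_j)\|_\infty+CK^3\|e(t_j)\|,\label{eq:vort}\\
\|e(t_{j-1})-M_je(t_j)\|&\le C\sup_{I_j}\|\omega\|_\infty^2.\label{eq:quad}
\end{align}
Moreover, for all $W\in\mathcal A_j$ and $e_0\in H$,
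\begin{equation}\label{eq:smoothing}
\|M_We_0-e_0\|\le K^C\|e_0\|_{H^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ bound is the energy estimate combined with \eqref{eq:basic}. The vorticity equation gives $\sup\|\omega\|_\infty\le\|\omega(t_j)\|_\infty+CK\sup\|e\|_\infty$, and \eqref{eq:vort} follows from \eqref{eq:classical} with $L=CK^2$. Duhamel's formula and \eqref{eq:classical} give \eqref{eq:quad}.

The flow map of a cell is $X_s(x)=x+\int_0^sW(s',x)\,ds'$. It preserves area and equals the identity at $s=1$. Its derivatives of order $\le r+1$, and those of its inverse, are bounded by $K^C$. Let $e^0(s)\in H$ have vorticity $(\curl e_0)\circ X_s^{-1}$. By duality, $\|e^0(s)\|_{H^{-1}}\le K^C\|e_0\|_{H^{-1}}$. The difference between the linear solution and $e^0$ solves the linearized equation with zero initial value and vorticity source $-e^0\cdot\nabla\curl W$. The corresponding velocity source has $L^2$ norm at most $K^C\|e_0\|_{H^{-1}}$. Since $e^0(1)=e_0$, the energy estimate yields \eqref{eq:smoothing}.
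\end{proof}

We measure a perturbation by the largest effect that it can have at time $t_0$. On the complexification of $H$, define the norms
\[
[e]_0=\|e\|_{H^{-1}},\qquad[e]_j=\max_{W\in\mathcal A_j}[M_We]_{j-1},
\]
and set $V_j=\sup_{\|e\|=1}[e]_j$. Since $\mathcal A_j$ contains the zero cell, $[e]_j$ is nondecreasing in $j$. Also, $1\le V_{j-1}\le V_j\le CV_{j-1}$.

\begin{lemma}[Extremal norms]\label{lem:norms}
If $C_1$ is large enough, then
\[
V_{j_n}\ge N_{n+1}^A,\qquad\|S_{R_j}e\|\le K_j^C\,[e]_j/V_j\qquad(n,j\ge1).
\]
\end{lemma}

\begin{proof}
The norms are translation invariant, because the sets $\mathcal A_j$ are. The field $\hat e(\xi)\phi_\xi$ is the average over $y$ of $e^{i\xi\cdot y}e(\cdot-y)$. Hence, for $W\in\mathcal A_j$,
\begin{equation}\label{eq:average}
[e]_j\ge|\hat e(\xi)|\,[\phi_\xi]_j,\qquad[\phi_\xi]_j\ge|M_W(\xi',\xi)|\,[\phi_{\xi'}]_{j-1}.
\end{equation}
For $\xi=(N_n,N_n)$, Lemma~\ref{lem:cells}(i) gives $[\phi_\xi]_{j_n}\ge\lambda^{J_n}|\xi|^{-1}\ge N_{n+1}^A$. This is the first bound.

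By \eqref{eq:smoothing}, $[e]_i\le[e]_{i-1}+V_{i-1}K_i^C\|e\|_{H^{-1}}$. Since $j\le K_j$, it follows that $[e]_i\le K_j^CV_i\|e\|_{H^{-1}}$ for $i\le j$, with an exponent independent of $C_1$. We fix $C_1$ so large that $[e-S_{R_j}e]_i\le\frac12V_i\|e\|$. Then
\[
V_i\le CR_j\max_{|\xi'|\le R_j}[\phi_{\xi'}]_i\qquad(i\le j).
\]
If $j\ge2$, both $\mathcal A_j$ and $\mathcal A_{j-1}$ contain $\mathcal C_{R_j}$. Lemma~\ref{lem:cells}(ii) and \eqref{eq:average} then give
\[
[\phi_\xi]_j\ge R_j^{-C}V_{j-2}\ge K_j^{-C}V_j\qquad\text{for all }0<|\xi|\le R_j,
\]
and the second bound follows from \eqref{eq:average}. For $j=1$ it is immediate.
\end{proof}

We have $\|e-S_{R_j}e\|\le CK_j^{-5}\|\omega\|_\infty$. Thus \eqref{eq:vort} and Lemma~\ref{lem:norms} give, for a constant $C_2$,
\begin{equation}\label{eq:LY}
\sup_{I_j}\|\omega\|_\infty\le(1+2K_j^{-1})\|\omega(t_j)\|_\infty+K_j^{C_2}\,[e(t_j)]_j/V_j,
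\end{equation}
and the product of all the factors $1+2K_j^{-1}$ is at most $C$. Set
\[
\varrho_j=\sum_{i\ge j}K_i^{C_2}/V_i,\qquad s_0=\frac1{4r}.
\]
For $j>j_1$ we have $V_j\ge K_j^A$. As $V_j$ is nondecreasing and $As_0\ge C_2+2$,
\begin{equation}\label{eq:rho}
\varrho_j\le V_j^{-1+s_0}\quad(j>j_1),\qquad\sum_{j\ge1}V_j\varrho_j^2<\infty.
\end{equation}

\paragraph{Choice of the cells.}
Given $J$, let $z_J$ be the positive multiple of $\nabla^\perp\cos x_1$ with $[z_J]_J=1$. By Lemma~\ref{lem:norms}, $\|\curl z_J\|_\infty\le C\varrho_J$. For $j=J,\dots,1$, choose $W_j$ attaining the maximum in the definition of $[z_j]_j$, and set $z_{j-1}=M_jz_j$. By \eqref{eq:LY} with $\vartheta=0$,
\begin{equation}\label{eq:z}
z_{j-1}=M_jz_j,\qquad[z_{j-1}]_{j-1}=[z_j]_j=1,\qquad\|\curl z_j\|_\infty\le C\varrho_j.
\end{equation}
Let $J\to\infty$ along a diagonal subsequence on which each $W_j$ converges and each $z_j$ converges in $L^2$. We obtain cells $W_j$ and fields $z_j$ satisfying \eqref{eq:z} for all $j\ge1$. These are the cells used in \eqref{eq:ubar}.

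\paragraph{Comparison solutions.}
Let $0<\delta\le1$ and $n\ge2$, and write $V=V_{j_n}$. Let $e_n^0$ be the mollification of $\delta z_{j_n}$ at the scale $V^{-2s_0}$, with a nonnegative kernel. By \eqref{eq:rho} and \eqref{eq:z},
\begin{equation}\label{eq:seed}
\begin{gathered}
[e_n^0-\delta z_{j_n}]_{j_n}\le C\delta V^{-s_0},\qquad\|\curl e_n^0\|_\infty\le C\delta\varrho_{j_n},\\
\|e_n^0\|_{H^r}\le CV^{2rs_0-1+s_0}\le N_{n+1}^{-1}.
\end{gathered}
\end{equation}
Let $\bar u^n$ and $f^n$ be obtained from $\bar u$ and $f$ by deleting the kicks of level $n$. Let $v^n=\bar u^n+e^n$ be the smooth Euler solution on $[t_{j_n},1]$ with force $f^n$ and $e^n(t_{j_n})=e_n^0$. On level $n$, this solution does not depend on any kick.

\begin{proposition}[Nonlinear instability]\label{prop:inst}
There is $\delta>0$ such that, for all large $n$ and any choice of kicks:
\begin{enumerate}
\item[(i)] $\|\curl e^n\|_\infty\le C\delta\varrho_1\le1$ on $[t_{j_n},1]$, and $\|e^n(t_0)\|\ge\delta/2$;
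\item[(ii)] on $[t_{j_n},t_{j_{n-1}}]$, $\|e^n\|_{W^{1,\infty}}\le1$ and $\|v^n\|_{H^r}+\|f^n\|_{H^r}\le N_n^C$;
\item[(iii)] on $[t_{j_{n-1}},1]$, $\|v^n\|_{H^r}+\|f\|_{H^r}\le N_n^{CA}$ and $\int\|\nabla v^n\|_\infty\le CA\log N_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $e=e^n$, $\omega=\curl e$, and $N=N_n$.

(i) Set $E_j=[e(t_j)-\delta z_j]_j$, and suppose that $E_i\le\delta/2$ for $j\le i\le j_n$. By \eqref{eq:LY} and \eqref{eq:seed}, $\sup_{I_i}\|\omega\|_\infty\le C\delta\varrho_i$ for these $i$. By \eqref{eq:quad} and the definition of the norms, $E_{i-1}\le E_i+CV_i\delta^2\varrho_i^2$. Hence
\[
E_{j-1}\le C\delta V_{j_n}^{-s_0}+C\delta^2\sum_iV_i\varrho_i^2\le\delta/2
\]
for small $\delta$ and large $n$, by \eqref{eq:rho}. The induction therefore reaches $j=0$, where it gives $\|e(t_0)\|_{H^{-1}}\ge\delta/2$. After $t_0$, the vorticity is transported.

(ii) On a step $I_j$ of level $n$, the proof of (i) and \eqref{eq:rho} give $\|e\|\le N^{-A/2}$. Let $X$ be the flow map of $\bar u^n$ started at $t_j$. It is the identity at $t_{j-1}$. Write $e=\nabla^\perp\psi$, and set $\tilde\omega=\omega\circ X$ and $\tilde e=\nabla^\perp(\psi\circ X)$. Then
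\[
\partial_t\tilde\omega+\tilde e\cdot\nabla\tilde\omega=-(e\cdot\nabla\curl\bar u^n)\circ X.
\]
As long as $y:=\|\tilde\omega\|_{H^{r-1}}\le1$, we have $\|e\|_{H^r}\le N^C$. Since $r-1\ge3$, the $H^{r-1}$ energy estimate and interpolation give
\[
y'\le C\|\tilde e\|_{H^{r-1}}\,y+N^C\|e\|_{H^{r-1}}\le N^C\|e\|_{H^{r-1}}\le N^{C-A/(2r)}\le N^{-1}.
\]
The function $y$ is continuous from one step to the next and starts below $CN_{n+1}^{-1}$. Hence $y\le1$ throughout the level. The same interpolation gives $\|e\|_{W^{1,\infty}}\le1$.

(iii) The kicks of the levels $l<n$ have $h_l\ge N^{-1}$. Thus $\|\bar u\|_{H^r}+\|f\|_{H^r}\le N^C$ on the interval considered. Set $y=\log(N^C+\|v^n\|_{H^r})$. By (i) and the logarithmic estimate, $\|\nabla e\|_\infty\le Cy$. The $H^r$ energy estimate then gives $y'\le C\|\nabla\bar u\|_\infty+Cy$. By \eqref{eq:basic} and \eqref{eq:jn},
\[
y\le C(j_{n-1}+\log N)\le CA\log N,
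\]
and both claims follow.
\end{proof}

\subsection{Convergence of the discrete solutions}\label{sec:discrete}

\begin{proposition}[Control of the discrete solution]\label{prop:steer}
Let $n\in\mathcal N$ be large, let $h=h_n$, and let the kicks of the levels $l>n$ be given. The kicks of level $n$ can be chosen such that $\ul u=\ul u_{h,0}$ satisfies
\begin{equation}\label{eq:steer}
\|(\ul u-\Ih v^n)(t_{j_{n-1}})\|_{0,h}\le h^q,\qquad\sup_t\|\ul u-\Ih v^n\|_{0,h}\le h^{5/4},\qquad\int\|\ul u\|_{1,\infty,h}\le CJ_n,
\end{equation}
the supremum and the integral being taken over $[t_{j_n},t_{j_{n-1}}]$.
\end{proposition}

\begin{proof}
We show that $\|(\ul u-\Ih v^n)(t_j)\|_{0,h}\le h^q$ for $j=j_n,\dots,j_{n-1}$. Since $N_{n+1}\ge h^{-b}$, the case $j=j_n$ follows from \eqref{eq:apriori}, \eqref{eq:basic}, and \eqref{eq:seed}. Assume the bound at $t_j$.

\emph{Choice of the kick.} Let $\ul u^\flat$ solve the inviscid scheme on $I_j$ with force $f^n$ and initial value $\ul u(t_j)$, and set $\ul e=\ul u^\flat-\Ih v^n$. By Proposition~\ref{prop:inst}(ii) and \eqref{eq:order}, Lemma~\ref{lem:error} applies with a bounded exponential factor and with $h^{k+1/2}\Gamma^2\le h^{q+\eps}$. It gives
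\[
\sup_{I_j}\|\ul e\|_{0,h}^2+h^{-1}\int_{I_j}|\ul e|_*^2\le Ch^{2q}.
\]
We can therefore choose $t_j^*$, in the range allowed by \eqref{eq:ubar}, such that
\[
|\ul e(t_j^*)|_*\le C(h/\ell_j)^{1/2}h^q\le h^{q+\eps}.
\]
We choose the kick by applying Lemma~\ref{lem:kicks} to $\ul e(t_j^*)$.

Now modify $\ul u^\flat$: subtract $\Pi e_h(t_j^*)$ at time $t_j^*$, and continue from the new value with the same equation. By the definition of $\Pi$, we have $\|\ul e-\Pi e_h\|_{0,h}\le|\ul e|_*$. A second use of Lemma~\ref{lem:error} therefore gives
\begin{equation}\label{eq:flat}
\|\ul u^\flat-\Ih v^n\|_{0,h}\le Ch^{q+\eps}\quad\text{on }(t_j^*,t_{j-1}].
\end{equation}

\emph{Effect of the kick.} We have $\ul u=\ul u^\flat$ up to the time $t_j^*-\ell_j/8$. From then on, $\bar u^n=0$. Since $q>2$, Proposition~\ref{prop:inst}(ii), \eqref{eq:inverse}, and \eqref{eq:Pi} give $\|u_h^\flat\|_\infty+\|\ul u^\flat\|_{1,\infty,h}\le C$ there.

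Shift $\ul\eta$ and $g'$ in time by $t_j^*$, and set $\ul d=\ul u-\ul u^\flat-\ul\eta$. By \eqref{eq:kickdisc}, $\ul d$ is continuous, and
\[
\frac12\frac d{dt}\|\ul d\|_{0,h}^2+c_h(\ul u,\ul u,\ul d)-c_h(\ul u^\flat,\ul u^\flat,\ul d)=(g',d_h).
\]
The difference of the convective terms equals
\begin{multline*}
c_h(\ul u,\ul d,\ul d)+\big(c_h(\ul u,\ul u^\flat,\ul d)-c_h(\ul u^\flat,\ul u^\flat,\ul d)\big)\\
+\big(c_h(\ul u,\ul\eta,\ul d)-c_h(\ul u^\flat+\ul\eta,\ul\eta,\ul d)\big)+c_h(\ul u^\flat+\ul\eta,\ul\eta,\ul d).
\end{multline*}
The first term is nonnegative. By \eqref{eq:kickrem} and \eqref{eq:inverse}, $\|\eta_h\|_\infty\le1$ and $\int\|\ul\eta\|_{1,\infty,h}\le1$. Using \eqref{eq:c1} and \eqref{eq:c2}, we get
\[
\frac d{dt}\|\ul d\|_{0,h}\le C(1+\|\ul\eta\|_{1,\infty,h})\|\ul d\|_{0,h}+C\big(\|\ul\eta\|_{0,h}+\|\ul\eta\|_{1,h}+\|g'\|\big).
\]
Hence $\|\ul d\|_{0,h}\lesssim\mu\sigma|\log h|=h^{q+\eps}|\log h|$. Since $\ul\eta(t_{j-1})=0$, this bound and \eqref{eq:flat} complete the induction. The last two bounds in \eqref{eq:steer} follow from $\ul u=\ul u^\flat+\ul\eta+\ul d$ and the estimates just obtained.
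\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Choice of the kicks.} Remove from $\mathcal N$ the finitely many levels for which Proposition~\ref{prop:steer} does not apply. Given $n'$, fix arbitrary kicks on the levels $>n'$. Then apply the proposition to the levels $n\le n'$ of $\mathcal N$, in decreasing order. Later choices do not affect \eqref{eq:steer}, since they modify the force only at later times.

The parameters of each kick range over a compact set, so all of them converge along a diagonal subsequence $n'\to\infty$. By \eqref{eq:basic}, the forces converge in $L^1(0,1;L^2)$. On each fixed mesh, the discrete solution depends continuously on the force. For the limit force, \eqref{eq:steer} thus holds for all $n\in\mathcal N$. Proposition~\ref{prop:visc} proves (i) for this force.

\emph{The inviscid discrete limit.} Let $h=h_n$. On $[t_{j_{n-1}},1]$, the field $v^n$ is an Euler solution with force $f$. Lemma~\ref{lem:error}, Proposition~\ref{prop:inst}(iii), and \eqref{eq:order} give
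\begin{equation}\label{eq:upper}
\|\ul u_{h,0}-\Ih v^n\|_{0,h}\le N_n^{CA}h^q\le h^{q-\eps}\quad\text{on }[t_{j_{n-1}},1].
\end{equation}
On each fixed interval $[t_j,1]$, the vorticity of $e^n$ is bounded. By \eqref{eq:pert}, $\partial_te^n$ is then bounded in $L^2$. Along a subsequence, $v^n$ converges in $C([t_j,1];L^2)$ for all $j$, to an Euler solution $\tilde u$ with $\|\curl(\tilde u-\bar u)\|_\infty\le1$. In particular, $\tilde u\in L^\infty(0,1;C^\alpha)$.

By \eqref{eq:upper}, $u_{h_n,0}$ has the same limit. By \eqref{eq:apriori}, $\|\tilde u(t)\|\le\int_0^t\|f\|$, and the convergence is uniform on $[0,1]$. Away from $t=0$, the field $\tilde u$ has bounded vorticity and $\partial_t\tilde u\in L^\infty(L^2)$. It therefore satisfies the energy balance. Since $\|\tilde u(t_0)\|\ge\delta/2$, and $f=\bar u=0$ after $t_0$, we obtain (iii).

\emph{Positive viscosity in the scheme.} Let $\ul d=\ul u_{h,\nu}-\ul u_{h,0}$. By \eqref{eq:c1} and the bound on $a_h$,
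\[
\frac d{dt}\|\ul d\|_{0,h}\le C\|\ul u_{h,0}\|_{1,\infty,h}\|\ul d\|_{0,h}+C\nu h^{-2}\|\ul u_{h,0}\|_{0,h}.
\]
We have $\int_0^1\|\ul u_{h,0}\|_{1,\infty,h}\lesssim|\log h|$. Indeed, before level $n$ we use \eqref{eq:apriori}, \eqref{eq:basic}, and \eqref{eq:inverse}. On level $n$ we use \eqref{eq:steer}. After level $n$ we use \eqref{eq:upper} and Proposition~\ref{prop:inst}(iii). Hence $\|\ul d\|_{0,h}\le\nu h^{2-M}$ for some $M$, which proves (ii).

\emph{Dissipation.} The total discrete dissipation is nonnegative and, by \eqref{eq:scheme}, it is at most
\[
\int_0^1(f,u_{h,\nu})-\tfrac12\|u_{h,\nu}(1)\|^2.
\]
This quantity tends to zero by (ii) and the energy balance of $\tilde u$. The same argument applies to $u_\nu$ and $\bar u$, and (iv) follows.
\end{proof}

\begin{remark}[Solution-dependent stabilization]
The choice recommended in \cite{source} is $\beta_T=\max\{c_{\rm s},\|u_T\|_{L^\infty(T)}\}$, with $c_{\rm s}>0$. It is covered as well. Apply the theorem with $\beta_T=c_{\rm s}$, taking $N_1$ large and then $\delta$ small, so that $\|v^n\|_\infty$ is small. By \eqref{eq:apriori}, \eqref{eq:steer}, \eqref{eq:upper}, and \eqref{eq:inverse}, the discrete velocities in (ii) stay below $c_{\rm s}$ for large $n$. The two schemes then have the same solution.
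\end{remark}

\section{Construction of the cells and kicks}\label{sec:blocks}

\subsection{Cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
For the stream function $e^{i\kappa\cdot x}$, the linearized vorticity equation is $\partial_s\omega=L_\kappa\omega$, where
\begin{equation}\label{eq:L}
L_\kappa e^{i\xi\cdot x}=(\kappa\times\xi)\Big(1-\frac{|\kappa|^2}{|\xi|^2}\Big)e^{i(\xi+\kappa)\cdot x},\qquad\kappa\times\xi=\kappa^\perp\cdot\xi.
\end{equation}
If $\kappa\times\xi\ne0$, the closed span of the modes $\xi+\mathbb Z\kappa$ is invariant under each $L_{l\kappa}$, and these operators are bounded on it. We work in this span. For two multiples $\kappa_1,\kappa_2$ of $\kappa$, set
\[
X_i=L_{\kappa_i}+L_{-\kappa_i},\qquad Q_i=2\epsilon\nabla^\perp\cos(\kappa_i\cdot x).
\]

\emph{Profiles.} A product of at most ten factors $e^{\pm\epsilon X_i}$ is realized by profiles made of consecutive bumps of integral $\pm1$. If the exponents of each $X_i$ sum to zero, both profiles have zero mean. Place all the bumps in $(0,\rho)$, so that the moments of orders $1$ to $m-1$ are $O(\rho)$. Cancel these moments by adding a zero-mean function supported in $(\frac13,\frac23)$ to $\theta_1$, and one supported in $(\frac23,1)$ to $\theta_2$. For $\rho$ small, depending on $m$, the added functions have $L^1$ norm at most one. They do not change the propagator, since each involves a single generator and has zero mean. This gives \eqref{eq:profiles}.

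We use the group commutator $\{G,G'\}=GG'G^{-1}G'^{-1}$, for which
\begin{align*}
\{e^{\epsilon X_1},e^{\epsilon X_2}\}&=\mathrm{Id}+\epsilon^2[X_1,X_2]+O(\epsilon^3),\\
\{e^{\epsilon X_1},\{e^{\epsilon X_1},e^{\epsilon X_2}\}\}&=\mathrm{Id}+\epsilon^3[X_1,[X_1,X_2]]+O(\epsilon^4).
\end{align*}

(i) Take $\kappa_1=(0,1)$, $\kappa_2=(0,2)$, and $\xi=(1,\eta)$. Set
\[
g_1(\eta)=1-\frac1{1+\eta^2},\qquad g_2(\eta)=1-\frac4{1+\eta^2}.
\]
By \eqref{eq:L}, the diagonal entry of $[X_1,[X_1,X_2]]$ at $\xi$ is $2G(-\eta)-2G(\eta)$, where
\[
G(\eta)=g_2(\eta)g_1(\eta+2)g_1(\eta+1)-2g_1(\eta)g_2(\eta-1)g_1(\eta+1)+g_1(\eta)g_1(\eta-1)g_2(\eta-2).
\]
We find $G(1)=-\frac{18}{25}+\frac{12}5=\frac{42}{25}$ and $G(-1)=\frac6{25}$. The diagonal entry of the double group commutator at $(1,1)$ is therefore $1-\frac{72}{25}\epsilon^3+O(\epsilon^4)$. Its modulus $\lambda$ exceeds one for a small fixed $\epsilon<0$. The rescaled cell $N^{-1}W(s,Nx)$ has the same entry at $(N,N)$.

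(ii) First let $\xi,\xi'$ have length $\le3R$, and suppose that $\kappa=\xi'-\xi$ satisfies
\begin{equation}\label{eq:generic}
\kappa\times\xi\ne0,\qquad\kappa\cdot\xi'\ne0.
\end{equation}
Take $\kappa_1=(l+1)\kappa$ and $\kappa_2=-l\kappa$, with $l\ge1$. The entry of $[X_1,X_2]$ from $\xi$ to $\xi'$ is $(\kappa_1\times\xi)(\kappa_2\times\xi)c_l$, where
\[
c_l=\Big(1-\frac{|\kappa_1|^2}{|\xi+\kappa_2|^2}\Big)\Big(1-\frac{|\kappa_2|^2}{|\xi|^2}\Big)-\Big(1-\frac{|\kappa_2|^2}{|\xi+\kappa_1|^2}\Big)\Big(1-\frac{|\kappa_1|^2}{|\xi|^2}\Big).
\]
Since $\xi+\kappa_2=\xi'-\kappa_1$ and $\xi+\kappa_1=\xi'-\kappa_2$, we have $c_l/l\to4\kappa\cdot\xi'/|\xi|^2\ne0$ as $l\to\infty$. Hence
\[
c_l\,|\xi|^2|\xi+\kappa_1|^2|\xi+\kappa_2|^2
\]
is a nonzero polynomial in $l$, with integer coefficients and degree at most five. For some $l\le6$ it is a nonzero integer, so that $|c_l|\ge R^{-6}/C$.

The norms of $X_1$ and $X_2$ are at most $CR^4$. Taking $\epsilon=R^{-C}$ with $C$ large, we obtain $\|Q_i\|_{C^{r+3}}\le1/R$, and the entry of the group commutator has modulus at least $R^{-C}$. Passing from vorticity to velocity multiplies it by a factor of modulus $|\xi|/|\xi'|$.

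For arbitrary nonzero $\xi,\xi'$ of length $\le R$, choose a lattice point $\xi''$ with $R<|\xi''|\le3R$, parallel to neither of them, and with $\xi'\cdot(\xi'-\xi'')\ne0$. Only three lines have to be avoided. Both pairs $(\xi,\xi'')$ and $(\xi'',\xi')$ then satisfy \eqref{eq:generic}.
\end{proof}

\subsection{Kicks}

\begin{proof}[Proof of Lemma~\ref{lem:kicks}]
Choose $\theta_1,\dots,\theta_8\in C_c^\infty(0,1)$ with disjoint supports, $m$ vanishing moments, and $\int\theta_i^2=\frac12$. With the fields $Y_i$ of Lemma~\ref{lem:stress}, set
\[
w(t)=a\sum_i\theta_i(t/\tau)Y_i\quad\text{for }t\ge0,\qquad w(-t)=-w(t).
\]
Then
\begin{equation}\label{eq:w}
\Pi w=0,\qquad\int w\otimes w\,dt=\sigma\sum_iY_i\otimes Y_i.
\end{equation}
Since $\Lambda h=h^{-\eps}$, the derivative bounds on $Y_i$ give $\|w-S_\Lambda w\|_{H^2}\lesssim\sigma$ and $\|S_\Lambda w\|_\infty\lesssim a$. We write $\Lambda(t)=\min\{\Lambda,(\mu/|t|)^{1/2}\}$ and record that
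\begin{equation}\label{eq:ints}
\begin{gathered}
\int_{|t|\le4^m\mu}\Lambda(t)^2\,dt\lesssim\mu|\log h|,\qquad\int\Lambda(t)^l\,dt\lesssim\mu\Lambda^{l-2}\quad(l=3,4),\\
\tau\Lambda a\le\mu,\qquad\Lambda^2\sigma=\mu a^2.
\end{gathered}
\end{equation}

\emph{Step 1: Expansion for $t\ge0$.} We construct
\[
U=\sum_{l=1}^mU^l,\qquad U^l=\sum_{i=0}^m\nu^iU_i^l.
\]
The field $U^l$ will have frequencies $|\xi|\le l\Lambda$, and its Fourier coefficient at $\xi$ will vanish outside the time interval $[0,4^l\mu|\xi|^{-2}]$.

Let $\mathcal I$ denote integration in time from $0$, and set $U_i^1=\Delta^i\mathcal I^iS_\Lambda w$. By the moment conditions, $U_i^1$ is supported in $(0,\tau)$. Bernstein's inequality gives $\|U_i^1\|_\infty\lesssim\mu^ia$.

For $l\ge2$, write
\[
G^l=-\sum_{l'+l''=l}B(U^{l'},U^{l''})=\sum_i\nu^iG_i^l.
\]
In a product of two modes, one factor has frequency at least $|\xi|/2$. Hence the coefficient of $G^l$ at $\xi$ vanishes after the time $T=4^l\mu|\xi|^{-2}$. For $2\le l\le m$, we solve
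\begin{equation}\label{eq:hier}
\partial_tU_i^l=\Delta U_{i-1}^l+G_i^l,\qquad U_i^l(0)=0\qquad(1\le i\le m),
\end{equation}
and use the free field $U_0^l$ to make all the $U_i^l$ vanish at time $T$. For the mode $\xi$, this requires
\[
\mathcal I^i\hat U_0^l(T)=\mathfrak m_i:=-\sum_{i'=1}^i(-|\xi|^2)^{-i'}\,\mathcal I^{i-i'+1}\hat G_{i'}^l(T)\qquad(1\le i\le m).
\]
Choose $\chi_1,\dots,\chi_m\in C_c^\infty(0,1)$ with $\mathcal I^i\chi_{i'}(1)=\delta_{ii'}$, and take $\hat U_0^l(t)=\sum_iT^{-i}\mathfrak m_i\chi_i(t/T)$. By \eqref{eq:hier}, all the coefficients then remain zero after $T$. Since $|\xi|^2T=4^l\mu$, we obtain
\[
|\hat U_i^l(t)|\lesssim\mu^i\sum_{i'=1}^m\mu^{-i'}\int|\hat G_{i'}^l|,\qquad
|\partial_t\hat U_0^l(t)|\lesssim\frac{|\xi|^2}\mu\sum_{i'=1}^m\mu^{-i'}\int|\hat G_{i'}^l|.
\]
By Minkowski's inequality, the first bound also holds with $H^{-1}$ norms in place of the moduli. At time $t$, all these fields have frequencies $\lesssim\Lambda(t)$.

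\emph{Step 2: Bounds.} We claim that
\begin{equation}\label{eq:ind}
\int\|G_i^l\|_{H^{-1}}\lesssim\mu^{i+l-2}\sigma\quad(2\le l\le2m),\qquad
\sup_t\|U_i^l\|_{H^{-1}}\lesssim\mu^{i+l-2}\sigma\quad(2\le l\le m).
\end{equation}
By Step~1, the first bound implies the second. We prove the first by induction on $l$, using $\|B(v,v')\|_{H^{-1}}\le\|v\otimes v'\|$. For $l=2$, it follows from $a^2\tau=\sigma$. For $l\ge3$, we use Bernstein's inequalities and \eqref{eq:ints}. A product of $U^1$ and $U^{l-1}$ contributes
\[
\lesssim\tau a\Lambda\,\mu^{i+l-3}\sigma\le\mu^{i+l-2}\sigma.
\]
A product of two fields of order at least two contributes
\[
\lesssim\mu^{i+l-4}\sigma^2\int\Lambda(t)^3\,dt\lesssim\mu^{i+l-2}\sigma.
\]
This proves \eqref{eq:ind}.

For $|\nu|\le1$, the field $U'=U-U^1$ and its value $U_0'$ at $\nu=0$ therefore satisfy
\begin{equation}\label{eq:tail}
\|U'\|_{H^{-1}}\lesssim\sigma,\qquad\|U'\|_\infty\lesssim\Lambda(t)^2\sigma,\qquad\|\partial_tU_0'\|_\infty\lesssim\Lambda(t)^4\sigma/\mu.
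\end{equation}
Together with the bounds on $U^1$, Bernstein's inequality, and \eqref{eq:ints}, this gives \eqref{eq:kicksize} for $t\ge0$.

Set $\mathcal R(\nu)=\partial_tU-\nu\Delta U+B(U,U)$, so that $\mathcal R(0)=\PP F$. By construction,
\[
\mathcal R(\nu)-\mathcal R(0)=-\nu^{m+1}\sum_l\Delta U_m^l-\sum\nu^iG_i^l.
\]
The last sum runs over the indices with $i\ge1$ and $\max\{i,l\}>m$, for which $i+l-2\ge m$. By \eqref{eq:ind} and \eqref{eq:ints},
\[
\int\|\mathcal R(\nu)-\mathcal R(0)\|\,dt\lesssim|\nu|\mu^m\qquad(|\nu|\le1).
\]

\emph{Step 3: Reflection.} The field $U$ vanishes near $t=0$. For $t<0$ we set $U(\nu,t)=-U(-\nu,-t)$. Then $U_0$ is odd and $\mathcal R(\nu,t)=\mathcal R(-\nu,-t)$. Hence \eqref{eq:kicksize} and \eqref{eq:kickNS} hold on the whole line. The construction is continuous in $d$.

\emph{Step 4: Action on the scheme.} Since $e_h\in H$, we can set $\varphi=\Delta^{-1}e_h$ and
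\[
\Sigma=-(\nabla\varphi+\nabla\varphi^\top)/\sigma.
\]
This field is symmetric and trace-free, and $\dv\Sigma=-e_h/\sigma$. Let $s>2$ satisfy $1-2/s=\eps/4$. Elliptic regularity and an inverse inequality show that $\nabla\varphi$ is continuous, with
\[
\|\nabla\varphi\|_\infty\le C\|e_h\|_{L^s}\le Ch^{q-3\eps/4}.
\]
Thus $\|\Sigma\|_\infty\le1$ for small $h$. With $d$ given by Lemma~\ref{lem:stress}, \eqref{eq:w} yields
\[
\int\Pi\dv(w\otimes w)\,dt=-\Pi e_h.
\]
Set $w'=U_0-w$ and
\begin{gather*}
g'=(w\cdot\nabla)w'+(w'\cdot\nabla)w+(w'\cdot\nabla)w',\qquad\ul\eta=\Pi w'+\ul\eta',\\
\ul\eta'(t)=\int_{-\infty}^t\Pi\dv(w\otimes w)+\mathbf 1_{t>0}\,\Pi e_h.
\end{gather*}
Since $\Pi w=0$, the identity \eqref{eq:kickdisc} holds.

The function $\ul\eta'$ vanishes for $|t|\ge\tau$, and $\|\ul\eta'\|_{0,h}\lesssim\tau a^2/h+\sigma\lesssim\Lambda\sigma$. By \eqref{eq:inverse},
\[
\int\big(\|\ul\eta'\|_{0,h}+\|\ul\eta'\|_{1,h}\big)dt\lesssim\tau\Lambda^2\sigma=\mu\sigma.
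\]
Next, \eqref{eq:tail} and the bound on $w-S_\Lambda w$ give $\|w'\|\lesssim\Lambda(t)\sigma$ and $\|w'\|_{H^1}+\|w'\|_\infty\lesssim\Lambda(t)^2\sigma$. By \eqref{eq:Pi} and \eqref{eq:ints},
\[
\int\big(\|\Pi w'\|_{0,h}+\|\Pi w'\|_{1,h}\big)dt\lesssim\mu\sigma|\log h|,\qquad
\int\|g'\|\,dt\lesssim\tau a\Lambda^2\sigma+\sigma^2\int\Lambda(t)^4\,dt\lesssim\mu\sigma.
\]
This proves \eqref{eq:kickrem}.
\end{proof}

\end{document}
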